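\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\kb}{\overline{k}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Half-Neighbors and Cremona Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a Pfister form is split into two orthogonal summands of equal
dimension, the two resulting quadrics are stably birational, although
in general not isomorphic. We prove that they are always birational.
This settles the quadratic Zariski problem for half-neighbors, in every
dimension and over every field. The birational map extends to a Cremona
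transformation of the ambient projective spaces, and we deduce that the
two quadrics remain birational after matching multiples of a Pfister
form are added to both. We also show that tensoring with a Pfister form
preserves birational equivalence of arbitrary smooth quadrics given by
nondegenerate forms.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we solve the quadratic Zariski problem for
half-neighbors. The problem asks whether two smooth quadrics of the same
dimension which are stably birational must be birational \cite{ohm}.
Half-neighbors, the two halves of an orthogonal decomposition of a
Pfister form, are a classical source of such pairs. We show
(Theorem~\ref{main}) that \emph{any two half-neighbors define birational
quadrics}, and in fact that one quadric is carried to the other by a
Cremona transformation. There is no hypothesis on the field, the
dimension, or the decomposition. We do not settle the problem for
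arbitrary quadrics.

The closest earlier work is that of Ahmad and Ohm \cite{ao}, Roussey
\cite{roussey} and Totaro \cite{totaro}. Between them they construct
birational maps for various Pfister neighbors, neighbors of multiples of
Pfister forms, and half-neighbors, under restrictions on the dimension
or on the shape of the forms. To treat an arbitrary half-neighbor, we
fill the whole projective space of the Pfister form with linear spaces,
one through a general point, in such a way that the orthogonal
complement of a member of the family is again a member. The family is
built inductively from the secant lines of a smaller Pfister quadric.
The inductive step uses the symmetric square construction by which Rost
builds norm varieties \cite{rost},\cite{sj}.

Section~\ref{review} recalls the definitions and the results that we
quote. In Section~\ref{secant} we describe the quadric of $q\perp dq$ in
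terms of secant lines to the quadric of $q$, and deduce that Pfister
multiples preserve birational equivalence (Theorem~\ref{multiples}).
The family of linear spaces is constructed in Section~\ref{induction},
and the Cremona transformation in Section~\ref{cremona}.

\medskip
\noindent{\bf Notation:} The ground field $k$ is arbitrary, with
algebraic closure $\kb$. Open sets, morphisms and birational maps are
defined over $k$, and points are $\kb$-points, unless we say otherwise.
For a vector space $S$, we write $\PP(S)$ for the space of lines and
$\Gr(j,S)$ for the Grassmannian of $j$-dimensional subspaces. If
$\Omega\subset S\setminus\{0\}$ is open and stable under scalars,
$\PP\Omega$ is its image in $\PP(S)$.

The polar form of a quadratic form $q$ is $b(x,y)=q(x+y)-q(x)-q(y)$.
Orthogonality refers to $b$, and $q$ is \emph{nondegenerate} if $b$ is.
A subspace is \emph{totally isotropic} if $q$ vanishes on it. The
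projective quadric $q=0$ is written $X_q$; for nondegenerate $q$ of
dimension at least $3$ it is smooth and geometrically integral. Two
forms are \emph{similar} if one is isometric to a nonzero multiple of
the other, and $g\neq0$ is a \emph{similarity factor} of $q$ if
$gq\cong q$.

\section{Overview of Pfister Forms and Half-Neighbors}\label{review}

A $1$-fold Pfister form is the norm form of an \'etale quadratic
$k$-algebra. An $(n+1)$-fold Pfister form is a form $\rho\perp d\rho$,
where $\rho$ is an $n$-fold Pfister form and $d\in k^*$. These forms are
nondegenerate. Their basic properties go back to Pfister \cite{pfister}.

\begin{thm}\label{round}\cite[\S 9]{ekm}
Let $\rho$ be a Pfister form over a field of any characteristic. Then:
\begin{enumerate}
\item Every nonzero value of $\rho$ is a similarity factor of $\rho$.
\item If $\rho$ is isotropic, it is hyperbolic. \qed
\end{enumerate}
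\end{thm}

\begin{defn}\cite{knebusch}
Nondegenerate forms $\psi$ and $\psi'$ of the same dimension are
{\bf half-neighbors} if $\psi\perp e\psi'$ is similar to a Pfister form
for some $e\in k^*$.
\end{defn}

Scaling a form does not change its quadric, so we may always assume that
$\psi\perp\psi'$ is itself a Pfister form $\pi$. If $\psi$ becomes
isotropic over an extension $F$ of $k$, then $\pi_F$ is hyperbolic, and
so $\psi'_F\cong-\psi_F$ is isotropic too. Thus each of $X_\psi$ and
$X_{\psi'}$ has a point over the function field of the other, and the
two are stably birational.

Binary half-neighbors have the same discriminant algebra and are
therefore similar. We assume from now on that half-neighbors have
dimension at least $4$. In dimension $2^n\geq 8$ they need not be
similar (see \cite{izhboldin},\cite{hoffmann}), so one cannot expect a
linear map between their quadrics.

The only other result we need is used to put a subspace in general
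position. For a nondegenerate form $\pi$ of even dimension at least $4$,
let $\SO(\pi)$ be the kernel of the Dickson invariant on the orthogonal
group. It is a connected semisimple subgroup of index two, and it
contains no reflection.

\begin{thm}\label{dense}\cite[18.3]{borel}
If $G$ is a connected reductive group over an infinite field $k$, then
$G(k)$ is Zariski dense in $G_{\kb}$. \qed
\end{thm}

\section{Secant Lines to a Quadric}\label{secant}

Let $q$ be a nondegenerate form on a space $S$ of dimension at least
$2$. A general pair of vectors spans a secant line to $X_q$, and we
record the pair by its coordinates along that line. Put
$$\Omega_0=\bigl\{(x,y)\in S\oplus S \;:\;
q(x)\,q(y)\,\bigl(b(x,y)^2-4q(x)q(y)\bigr)\neq0\bigr\}.$$
The last factor is, up to sign, the Gram determinant of $x$ and $y$.
Hence a pair in $\Omega_0$ spans a nondegenerate plane, which contains
exactly two isotropic lines.

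Let $\widetilde\Omega_0$ be the variety of all $(x_1,x_2,\xi_1,\xi_2)$,
where $x_i\in S$ and the $\xi_i$ are scalars, such that
$$q(x_1)=q(x_2)=0,\qquad b(x_1,x_2)\neq0,\qquad
\xi_1\xi_2(\xi_1-\xi_2)\neq0.$$

\begin{lemma}\label{cover}
The formulas
\begin{equation}\label{coords}
x=x_1+x_2,\qquad y=\xi_1x_1+\xi_2x_2
\end{equation}
define an \'etale double cover $\widetilde\Omega_0\to\Omega_0$, whose
involution exchanges the indices $1$ and $2$. Furthermore,
$q(y)=\xi_1\xi_2\,q(x)$.
\end{lemma}

\begin{proof}
From \eqref{coords} we get $q(x)=b(x_1,x_2)$ and
$$q(x)T^2-b(x,y)T+q(y)=q(y-Tx)=q(x)(T-\xi_1)(T-\xi_2).$$
This shows that $(x,y)\in\Omega_0$ and gives the last assertion.

Conversely, over $\Omega_0$ the polynomial on the left has invertible
leading coefficient, constant term and discriminant. The orderings
$(\xi_1,\xi_2)$ of its roots therefore form an \'etale double cover. It
is identified with $\widetilde\Omega_0$ by
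$$x_1=\frac{y-\xi_2x}{\xi_1-\xi_2},\qquad
x_2=\frac{y-\xi_1x}{\xi_2-\xi_1}.\qedhere$$
\end{proof}

Fix $d\in k^*$, and let $H_d$ be the affine conic $\xi_1\xi_2=-1/d$.
For a geometrically integral projective variety $X$ of positive
dimension, write
$$R_d(X)=(X\times X\times H_d)/S_2,$$
where $S_2$ exchanges the two copies of $X$ and the two coordinates on
$H_d$. This is Rost's construction at the prime $2$
\cite{rost},\cite{sj}. The function field of $R_d(X)$ depends only on
$d$ and the function field of $X$.

\begin{thm}\label{multiples}
Let $q$ be a nondegenerate form of dimension at least $3$. Then
$X_{q\perp dq}$ is birational to $R_d(X_q)\times\PP^1$.

Consequently, if $q'$ is another such form and $X_q$ is birational to
$X_{q'}$, then $X_{\mathfrak b\otimes q}$ is birational to
$X_{\mathfrak b\otimes q'}$ for every bilinear Pfister form
$\mathfrak b=\langle1,d_1\rangle\otimes\cdots\otimes\langle1,d_r\rangle$.
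\end{thm}

\begin{proof}
Let $Y\subset X_q\times X_q$ be the dense open set of non-orthogonal
pairs $(p_1,p_2)$, and let $\mathcal E$ be the rank two bundle on
$Y\times H_d$ with fiber $p_1\oplus p_2\subset S$.

By Lemma~\ref{cover}, the equation $q(x)+dq(y)=0$ becomes
$\xi_1\xi_2=-1/d$ on $\widetilde\Omega_0$. In particular
$X_{q\perp dq}\cap\PP\Omega_0$ is nonempty. Its double cover is
identified with a dense open subset of $\PP(\mathcal E)$ by
$$(x_1,x_2,\xi_1,\xi_2)\longmapsto
\bigl([x_1],[x_2],(\xi_1,\xi_2),[x_1+x_2]\bigr),$$
and this identification is $S_2$-equivariant.

The group $S_2$ acts freely on $Y\times H_d$, and $\mathcal E$ is the
pullback of the tautological bundle under an invariant morphism to
$\Gr(2,S)$. So $\PP(\mathcal E)/S_2$ is the projectivization of a rank
two vector bundle on a dense open subset of $R_d(X_q)$. This proves the
first statement, and the second follows by induction on $r$.
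\end{proof}

\section{The Inductive Construction of Congruences}\label{induction}

We now follow linear subspaces through the description in
Lemma~\ref{cover}. Classically, a family of linear spaces with exactly
one member through a general point is a congruence of order one. We need
the following version.

\begin{defn}\label{congruence}
Let $\rho$ be a nondegenerate form on a space $S$ of even dimension $N$.
A {\bf congruence} on $X_\rho$ consists of an open set
$X^\circ\subset X_\rho$ and a morphism $W:X^\circ\to\Gr(N/2,S)$ such
that:
\begin{enumerate}
\item For each $p\in X^\circ$, the space $W(p)$ is totally isotropic and
contains $p$.
\item If $p,p'\in X^\circ$ and $p'\subset W(p)$, then $W(p')=W(p)$.
\item There exist $p_1,p_2\in X^\circ$ with $W(p_1)\oplus W(p_2)=S$.
\end{enumerate}
\end{defn}

Here $X^\circ$ and $W$ are defined over $k$, while the three conditions
concern points and subspaces over $\kb$.

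\begin{example}\label{binary}
If $N=2$, then $X_\rho$ has two distinct points, and $X^\circ=X_\rho$,
$W(p)=p$ is a congruence.
\end{example}

Fix a congruence $(X^\circ,W)$ on $X_\rho$, and use the notation of
Section~\ref{secant} with $q=\rho$. On $\widetilde\Omega_0$, the
conditions
$$[x_1],[x_2]\in X^\circ,\qquad W([x_1])\oplus W([x_2])=S$$
are open and invariant under the involution. They therefore define the
preimage $\widetilde\Omega$ of an open set $\Omega\subset\Omega_0$,
which is stable under scalars.

Given a point of $\widetilde\Omega$, write $W_i=W([x_i])$, and let
$[\eta_1,\eta_2]$ denote the endomorphism of $S$ acting as the scalar
$\eta_i$ on $W_i$. The morphism $\widetilde\Omega\to\GL(S)$ given by
$[\xi_1,\xi_2]$ is unchanged when the two indices are exchanged
throughout. It descends to a morphism
$$M:\Omega\longrightarrow\GL(S),$$
defined over $k$, which satisfies
$$M(x,y)\,x=y,\qquad M(\lambda x,\lambda y)=M(x,y).$$

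\begin{example}
Let $\rho$ be the norm form of an \'etale quadratic algebra, with the
congruence of Example~\ref{binary}. Then $M(x,y)$ is multiplication by
$y/x$.
\end{example}

The main point is that $M(x,y)$ can be recovered from its effect on one
general vector, as is the case for multiplication in an algebra.

\begin{lemma}\label{recover}
The set $\Omega$ is nonempty. Fix a point of $\widetilde\Omega$ lying
over $(x,y)$, and let $T=[\eta_1,\eta_2]$, where $\eta_1$ and $\eta_2$
are distinct and nonzero. Then:
\begin{enumerate}
\item $\rho(Tz)=\eta_1\eta_2\,\rho(z)$ for all $z$, and the adjoint of
$T$ is $[\eta_2,\eta_1]$.
\item $(x,Tx)\in\Omega$.
\item If $z$ is any vector with $(z,Tz)\in\Omega$, then $M(z,Tz)=T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p_1,p_2$ as in Definition~\ref{congruence}(3). The spaces
$W(p_1)$ and $W(p_2)$ are complementary and totally isotropic, so $b$
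pairs them perfectly. Each set $X^\circ\cap\PP(W(p_i))$ is open and
nonempty in $\PP(W(p_i))$. We can therefore choose $[x_i]$ in these sets
with $b(x_1,x_2)\neq0$. Since $W([x_i])=W(p_i)$, any distinct nonzero
$\xi_1,\xi_2$ then give a point of $\widetilde\Omega$.

Write vectors as $z=z_1+z_2$ with $z_i\in W_i$. Then
$$\rho(z)=b(z_1,z_2),\qquad b(z,z')=b(z_1,z_2')+b(z_2,z_1'),$$
which gives (1). For (2), note that $(x,Tx)$ is the image of the point
$(x_1,x_2,\eta_1,\eta_2)$ of $\widetilde\Omega$.

For (3), the vectors $z$ and $Tz$ span a nondegenerate plane contained
in the span of $z_1$ and $z_2$. Hence $z_1$ and $z_2$ are independent,
and they span the two isotropic lines of that plane. By the definition
of $\Omega$, both $[z_1]$ and $[z_2]$ lie in $X^\circ$. As
$z_i\in W_i$, Definition~\ref{congruence}(2) gives $W([z_i])=W_i$.
Computing $M(z,Tz)$ at the point $(z_1,z_2,\eta_1,\eta_2)$ of
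$\widetilde\Omega$ now yields $T$.
\end{proof}

Let $d\in k^*$, and give $U=S\oplus S$ the form $\pi=\rho\perp d\rho$.
For $s\in\Omega$, let
$$\Gamma(s)=\{(z,M(s)z):z\in S\}\subset U$$
be the graph of $M(s)$. This defines a morphism
$\Gamma:\PP\Omega\to\Gr(N,U)$. In the next statement, orthogonal
complements are taken with respect to $\pi$.

\begin{prop}\label{graphs}
Let $s=(x,y)\in\Omega$. Then:
\begin{enumerate}
\item $s\in\Gamma(s)$, and $\Gamma(s')=\Gamma(s)$ for every
$s'\in\Omega\cap\Gamma(s)$.
\item $\Gamma(s')=\Gamma(s)^\perp$ for every
$s'\in\Omega\cap\Gamma(s)^\perp$.
\item Every $s'=(x',y')\in\Gamma(s)^\perp$ satisfies
\begin{equation}\label{identity}
d\,\rho(y)\,\pi(s')=\rho(x')\,\pi(s).
\end{equation}
\item If $\pi(s)=0$, then $\Gamma(s)$ is totally isotropic, and
$\Gamma(s)^\perp=\Gamma(s)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a point of $\widetilde\Omega$ over $s$, so that
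$M(s)=[\xi_1,\xi_2]$. Statement (1) follows from $M(s)x=y$ and
Lemma~\ref{recover}(3).

Put $T=[-1/(d\xi_2),\,-1/(d\xi_1)]$. By Lemma~\ref{recover}(1),
$$b(z,z')+d\,b\bigl(M(s)z,Tz'\bigr)
=b\bigl(z,\;z'+d\,[\xi_2,\xi_1]\,Tz'\bigr)=0$$
for all $z$ and $z'$. The graph of $T$ is thus orthogonal to
$\Gamma(s)$, and it has dimension $N$, so it equals $\Gamma(s)^\perp$.
The two scalars defining $T$ are distinct and nonzero, and so (2) also
follows from Lemma~\ref{recover}(3).

Let $\mu=\xi_1\xi_2=\rho(y)/\rho(x)$. Then
$$\pi(z,M(s)z)=(1+d\mu)\,\rho(z),\qquad
\pi(z,Tz)=\frac{1+d\mu}{d\mu}\,\rho(z).$$
Taking $z=x$ in the first formula gives $1+d\mu=\pi(s)/\rho(x)$. The
second formula with $z=x'$ is then (3). If $\pi(s)=0$, the first formula
shows that $\pi$ vanishes on $\Gamma(s)$, and (4) follows because
$\dim U=2N$.
\end{proof}

\begin{thm}\label{exists}
If $X_\rho$ has a congruence, then so does $X_{\rho\perp d\rho}$. In
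particular, the quadric of every Pfister form has a congruence.
\end{thm}

\begin{proof}
Restrict $\Gamma$ to $X_\pi\cap\PP\Omega$. The first two conditions of
Definition~\ref{congruence} hold by parts (1) and (4) of
Proposition~\ref{graphs}.

For the third, fix a point of $\widetilde\Omega$ lying over $(x,y)$, and
choose distinct $\eta_1,\eta_2\in\kb$ with $\eta_1\eta_2=-1/d$. Let
$T_1=[\eta_1,\eta_2]$ and $T_2=[\eta_2,\eta_1]$. By
Lemma~\ref{recover}, each vector $s_i=(x,T_ix)$ lies in $\Omega$, is
isotropic for $\pi$, and has $\Gamma(s_i)$ equal to the graph of $T_i$.
The two graphs are complementary because $T_1-T_2$ is invertible.

The last statement follows by induction from Example~\ref{binary}.
\end{proof}

\section{Construction of the Cremona Transformation}\label{cremona}

Let $\rho$ be a Pfister form of dimension $N\geq4$, and fix a congruence
on $X_\rho$. We keep the notation $U$, $\pi$, $\Omega$, $\Gamma$ of the
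previous section.

Let $G\subset\Gr(N,U)$ be the set of subspaces on which $\pi$ is
nondegenerate. It is open, and it is nonempty because $N$ is even. For
$A\in G$ and $s\in\PP\Omega$ we have
$\Gamma(s)^\perp\cap A^\perp=(\Gamma(s)+A)^\perp$, and hence
\begin{equation}\label{dims}
\dim\bigl(\Gamma(s)^\perp\cap A^\perp\bigr)
=\dim\bigl(\Gamma(s)\cap A\bigr).
\end{equation}
If $s\subset A$, the right side is at least $1$. When it equals $1$, we
obtain a point
$$f_A(s)=\Gamma(s)^\perp\cap A^\perp\ \in\ \PP(A^\perp).$$
Define
$$P_A=\bigl\{s\in\PP(A)\cap\PP\Omega\;:\;
\Gamma(s)\cap A=s\ \text{ and }\ f_A(s)\in\PP\Omega\bigr\}.$$

\begin{lemma}\label{iso}
Let $A\in G(k)$. Then $P_A$ is open in $\PP(A)$, and
$f_A:P_A\to P_{A^\perp}$ is an isomorphism over $k$ with inverse
$f_{A^\perp}$. It carries $P_A\cap X_\pi$ onto $P_{A^\perp}\cap X_\pi$.
\end{lemma}

\begin{proof}
The condition $\dim(\Gamma(s)\cap A)=1$ is open on
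$\PP(A)\cap\PP\Omega$, since $1$ is the least possible value. On the
resulting smooth scheme, the map of vector bundles
$\Gamma^\perp\to(U/A^\perp)\otimes\mathcal O$ has constant rank $N-1$ by
\eqref{dims}. Its kernel is a line subbundle of
$A^\perp\otimes\mathcal O$. Thus $f_A$ is a morphism there, and $P_A$ is
open.

Let $s\in P_A$ and $s'=f_A(s)$. Proposition~\ref{graphs}(2) gives
$\Gamma(s')=\Gamma(s)^\perp$. Therefore
$$\Gamma(s')\cap A^\perp=s',\qquad
f_{A^\perp}(s')=\Gamma(s)\cap A=s\in\PP\Omega.$$
So $s'\in P_{A^\perp}$, and $f_{A^\perp}\circ f_A$ fixes every
$\kb$-point of $P_A$. As $P_A$ is separated and geometrically reduced,
this composite is the identity. The same argument applies with $A$ and
$A^\perp$ exchanged.

If $s\in X_\pi$, then $s'\in X_\pi$ by Proposition~\ref{graphs}(4). The
converse holds by symmetry.
\end{proof}

For a particular $A$, the set $P_A$ might miss the quadric. We show that
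an isometry of $\pi$ repairs this.

\begin{lemma}\label{position}
Suppose that $k$ is infinite, and let $A\in G(k)$. Then there is a
$g\in\SO(\pi)(k)$ such that $P_{gA}\cap X_\pi$ is nonempty.
\end{lemma}

\begin{proof}
We work over $\kb$ until the last sentence.

\smallskip
\noindent{\bf Step 1:} {\em There is an $A_1\in G$ for which
$P_{A_1}\cap X_\pi$ is nonempty.}
By the proof of Theorem~\ref{exists}, we can choose
$s\in X_\pi\cap\PP\Omega$. The set $\PP(\Gamma(s))\cap\PP\Omega$ is a
nonempty open subset of $\PP^{N-1}$, so it contains a point $s'\neq s$.
Since $\Gamma(s)$ is totally isotropic of dimension $N$, there is a
hyperbolic basis $e_1,\ldots,e_N,h_1,\ldots,h_N$ of $U$ with
$$\Gamma(s)=\langle e_1,\ldots,e_N\rangle,\qquad s=[e_1],\qquad
s'=[e_2].$$
Let $A_0$ be a general subspace of dimension $N-2$ in
$\langle e_3,\ldots,e_N,h_3,\ldots,h_N\rangle$. It meets
$\langle e_3,\ldots,e_N\rangle$ only in $0$, and it is nondegenerate
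because $N-2$ is even. Put $A_1=\langle e_1,h_1\rangle\oplus A_0$. Then
$A_1\in G$ and $\Gamma(s)\cap A_1=s$. Also
$e_2\in\Gamma(s)^\perp\cap A_1^\perp$, so $f_{A_1}(s)=s'$ lies in
$\PP\Omega$. Hence $s\in P_{A_1}\cap X_\pi$.

\smallskip
\noindent{\bf Step 2:} {\em The same holds for every subspace in a dense
open set $G^\circ\subset G$.}
Consider
$$I=\{(s,B)\in X_\pi\times G\;:\;s\subset B\}.$$
This is an open subset of a Grassmann bundle over $X_\pi$, so it is
smooth and irreducible. It maps onto $G$, since every $B$ contains an
isotropic line. By the first paragraph of the proof of Lemma~\ref{iso},
applied over $I$, the pairs with $s\in P_B$ form an open subset of $I$.
This subset is nonempty by Step 1. Its image in $G$ is therefore dense
and constructible, and so contains a dense open set $G^\circ$.

\smallskip
\noindent{\bf Step 3:} {\em Some $g\in\SO(\pi)(k)$ moves $A$ into
$G^\circ$.}
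For every $B\in G$ we have $U=B\perp B^\perp$, and both summands are
hyperbolic of dimension $N$. Hence the orthogonal group acts
transitively on $G$. So does $\SO(\pi)$, because the reflection in an
anisotropic vector of $A$ preserves $A$. The set of $g$ with
$gA\in G^\circ$ is thus open and nonempty in $\SO(\pi)_{\kb}$. By
Theorem~\ref{dense}, it contains a point defined over $k$.
\end{proof}

After scaling, any two half-neighbors of dimension $N$ have orthogonal
sum $\rho\perp d\rho$ for some Pfister form $\rho$ and some $d\in k^*$.
The following theorem therefore covers all half-neighbors.

\begin{thm}\label{main}
Let $k$ be any field, let $\rho$ be a Pfister form of dimension
$N\geq4$, and let $d\in k^*$. Suppose that
$$\rho\perp d\rho\;\cong\;\psi\perp\psi',$$
where $\psi$ and $\psi'$ are forms on spaces $A$ and $A'$ of dimension
$N$. Then there is a Cremona transformation
$f:\PP(A)\dashrightarrow\PP(A')$ over $k$, and the following hold:
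\begin{enumerate}
\item The map $f$ is an isomorphism near the generic point of $X_\psi$,
and it restricts to a birational map
$X_\psi\dashrightarrow X_{\psi'}$.
\item Let $F=k(\PP(A))$, and let $s\in A_F$ and $s'\in A'_F$ represent
the generic point and its image under $f$. Then
$\psi'(s')=d\,\gamma\,\psi(s)$, where $\gamma$ is a similarity factor of
$\rho_F$.
\item For every nondegenerate symmetric bilinear form $\mathfrak c$, the
quadrics of
$$\psi\perp(\mathfrak c\otimes\rho)\qquad\text{and}\qquad
\psi'\perp d\,(\mathfrak c\otimes\rho)$$
are birational.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $k$ is infinite. Identify $A$ with a point of $G(k)$
and $A'$ with $A^\perp$. Applying an isometry of $\pi$ changes neither
$\psi$ nor $\psi'$. By Lemma~\ref{position}, we may therefore assume that
$P_A$ meets $X_\psi=X_\pi\cap\PP(A)$. Take $f=f_A$. The quadrics $X_\psi$
and $X_{\psi'}$ are smooth and geometrically integral, so (1) follows
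from Lemma~\ref{iso}.

For (2), write $s=(x,y)$ and $s'=(x',y')$. Identity \eqref{identity}
holds at every $\kb$-point of $P_A$, hence at its generic point. Both $s$
and $s'$ lie in $\Omega(F)$, so $\rho(y)$ and $\rho(x')$ are nonzero.
Thus
$$\psi'(s')=d\,\gamma\,\psi(s),\qquad
\gamma=\frac{\rho(x')}{d^2\rho(y)}.$$
By Theorem~\ref{round}(1), $\gamma$ is a similarity factor of $\rho_F$.

If $k$ is finite, then $\pi$ is isotropic, hence hyperbolic, and so
$\psi'\cong-\psi$. The form $\psi$ is an orthogonal sum of nondegenerate
binary forms. Every element of $k^*$ is a similarity factor of each of
these, because the norm from an \'etale quadratic algebra over $k$ is
surjective. Therefore $\psi'\cong d\psi$, and (1) and (2) hold with $f$
linear.

It remains to deduce (3) from (2). Let $\theta=\mathfrak c\otimes\rho$;
by (1) we may assume $\dim\theta>0$. Projecting to $\PP(A)$ identifies the
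function field of $X_{\psi\perp\theta}$ with the function field of the
quadric over $F$ given by $\langle\psi(s)\rangle\perp\theta_F$. Here
$\langle a\rangle$ denotes the quadratic form $at^2$. Using $f$ to
identify $k(\PP(A'))$ with $F$, the function field of
$X_{\psi'\perp d\theta}$ is likewise that of the quadric given by
$\langle\psi'(s')\rangle\perp d\theta_F$. Since
$\gamma\theta_F\cong\theta_F$, we have
$$\langle\psi'(s')\rangle\perp d\theta_F\;\cong\;
d\gamma\,\bigl(\langle\psi(s)\rangle\perp\theta_F\bigr).$$
The two quadrics over $F$ are isomorphic, and so their function fields
are isomorphic over $k$.
\end{proof}

\end{document}
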